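\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Rems}[Thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\frg}{\mathfrak{g}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title[Deficiency indices of powers]{The deficiency index problem for the
powers of a symmetric differential expression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34B20, 47E05; Secondary 47B25}
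\keywords{Deficiency indices, Powers of differential expressions,
Limit-point case, Transmission conditions}

\begin{abstract}
We determine all sequences that occur as the deficiency indices of the
powers $M,M^{2},M^{3},\dots$ of a formally symmetric differential
expression $M$ on the half-line, with smooth complex coefficients and of
arbitrary order $n\geq 2$. For real coefficients this was done by Kauffman
and Read. In general there is one further restriction, a form of Weyl's
alternative for the increments of the sequence. We show that there are no
others, by cutting the half-line into intervals, regluing them with
self-adjoint transmission conditions, and smoothing the result. As an
application, the limit-point property passes from an expression to all its
powers when $n=3$, and in no other order $n\geq 2$.
\end{abstract}

\maketitle

\part{Introduction}

\section{Statement of the main results}
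\label{s-intro}

The self-adjoint boundary conditions of a singular differential expression
are governed by the number of its square-integrable solutions. Write
$D=-i\,d/dx$ and $L^{2}=L^{2}(0,\infty)$. Throughout the paper, a
\emph{symmetric expression of order $n$} is a formally symmetric expression
$$
M=a_{n}D^{n}+\dots+a_{1}D+a_{0},\qquad
a_{j}\in C^{\infty}([0,\infty),\bbC),\quad a_{n}>0,\quad n\geq 2 .
$$
(Symmetry forces $a_{n}$ to be real, and the case $a_{n}<0$ is covered by
passing to $-M$.) The \emph{deficiency indices} $N_{\pm}(M)$ are the
dimensions of the spaces of solutions $y\in L^{2}$ of $My=\pm iy$. They obey
the classical restrictions (see \cite{Ev,KRB})
\begin{equation}
\label{eq-classical}
\lceil n/2\rceil\leq N_{+}\leq n,\qquad
\lfloor n/2\rfloor\leq N_{-}\leq n,\qquad
N_{+}=n\iff N_{-}=n .
\end{equation}
The two indices agree if $M$ is real, that is, commutes with complex
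conjugation. McLeod \cite{McL} showed that they can differ otherwise, and
Gilbert \cite{Gil} that the difference can be arbitrarily large.

\smallskip

Each power $M^{k}$ is again a symmetric expression. Chaudhuri and Everitt
\cite{CE} discovered that its deficiency indices are \emph{not} determined
by those of $M$. This raises the deficiency index problem for powers, which
is the subject of the monograph \cite{KRZ}: which sequences
$$
\big(N_{+}(M^{k}),\,N_{-}(M^{k})\big)_{k\geq 1}
$$
occur? For real expressions, which have even order and equal indices,
Kauffman \cite{Kau} proved that the sequence is convex, and Read \cite{Read}
characterized the possible sequences. To our knowledge, no characterization
is available for complex coefficients, and in particular for odd order. Our
purpose is to give one. It involves the following data.

\begin{Def}
\label{def-type}
A \emph{type of order $n$} is a list of integers
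$(r,s;\kappa_{1},\dots,\kappa_{m})$, with $r,s,m\geq 0$ and
$1\leq\kappa_{1}\leq\dots\leq\kappa_{m}$, such that
\begin{itemize}
\item[{\bf (i)}] $r+m\leq\lfloor n/2\rfloor$ and $s+m\leq\lceil n/2\rceil$;
\item[{\bf (ii)}] $r$ and $s$ are both zero or both positive.
\end{itemize}
\end{Def}

For a polynomial $p$ without real zeros, put
$$
K(p):=\{y\in L^{2}\mid p(M)y=0\}\qquad\text{and}\qquad d_{M}(p):=\dim K(p).
$$
We say that $p$ has \emph{bidegree $(a,b)$} if it has $a$ zeros in the upper
and $b$ zeros in the lower half-plane, counted with multiplicity. The two
main results are converse to each other.

\begin{Thm}
\label{thm-nec}
Let $M$ be a symmetric expression of order $n$. There is a unique type
$(r,s;\kappa_{1},\dots,\kappa_{m})$ of order $n$ such that
\begin{equation}
\label{eq-main}
d_{M}(p)=n(a+b)-ra-sb-\sum_{j=1}^{m}\min(a+b,\kappa_{j})
\end{equation}
for all $a,b\geq 0$ and every polynomial $p$ of bidegree $(a,b)$.
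\end{Thm}

We call it the \emph{type of $M$}.

\begin{Thm}
\label{thm-suff}
Every type of order $n$ is the type of a symmetric expression of order $n$,
which can be chosen with $a_{n}=1$.
\end{Thm}

The polynomial $t^{k}-i$ has bidegree
$(\lceil k/2\rceil,\lfloor k/2\rfloor)$, and $t^{k}+i$ has the reversed
bidegree. The two theorems therefore solve the problem: \emph{the sequences
that occur in order $n$ are exactly}
\begin{equation}
\label{eq-powers}
\begin{aligned}
N_{+}(M^{k})&=nk-\lceil k/2\rceil r-\lfloor k/2\rfloor s
-\textstyle\sum_{j}\min(k,\kappa_{j}),\\
N_{-}(M^{k})&=nk-\lfloor k/2\rfloor r-\lceil k/2\rceil s
-\textstyle\sum_{j}\min(k,\kappa_{j}),
\end{aligned}
\end{equation}
\emph{where $(r,s;\kappa_{1},\dots,\kappa_{m})$ runs through the types of
order $n$}.

\smallskip

For $n$ even and $r=s$ these are the sequences of Kauffman and Read. In that
case condition {\bf (ii)} is empty, so it cannot be seen with real
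coefficients. The first terms of the sequences \eqref{eq-powers} fill the
range \eqref{eq-classical}, in agreement with the conjecture of Everitt and
Markus \cite{EM} for a single expression. Our concern is with the later
terms, for which \eqref{eq-classical} and convexity do not suffice.

\medskip

The paper has four parts. Section~\ref{s-appl} completes the introduction
with two consequences of the classification.

Part~\ref{p-nec} proves Theorem~\ref{thm-nec}. In Section~\ref{s-type} we
construct the type and reduce condition {\bf (ii)} to
Theorem~\ref{thm-alt}. That theorem is derived in Section~\ref{s-alt} from a
symmetry of Gram determinants.

Part~\ref{p-suff} proves Theorem~\ref{thm-suff}. The right-hand side of
\eqref{eq-main} is what one obtains for a direct sum of first-order
operators, Bessel operators and a trivial summand. The difficulty is to
imitate such a sum by a single scalar expression.
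Section~\ref{s-glue} does this on a compact interval, and
Section~\ref{s-real} on the half-line.

Part~\ref{p-appl} contains the proofs of the consequences. The arguments use
only textbook facts; the other references record where ideas come from.

\section{Description of the application to limit-point expressions}
\label{s-appl}

In this section we state what the classification says about two questions
that motivated the study of powers. The proofs are in
Section~\ref{s-proofs-appl}.

\smallskip

Following Everitt and Giertz \cite{EG}, one calls $M^{k}$ \emph{partially
separated} if $y\in L^{2}$ and $M^{k}y\in L^{2}$ imply $M^{j}y\in L^{2}$ for
$0<j<k$. By work of Zettl (see \cite{Zet,KRZ}), this property is tied to the
validity of the formula
\begin{equation}
\label{eq-naive}
N_{\pm}(M^{k})=\lceil k/2\rceil N_{\pm}(M)+\lfloor k/2\rfloor N_{\mp}(M).
\end{equation}
Both are known to hold when $N_{\pm}(M)=n$. It turns out that certain other
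values of the indices force them as well, with no assumption on the size of
the coefficients.

\begin{Thm}
\label{thm-sep}
Let $M$ be a symmetric expression of order $n$. Suppose that one deficiency
index of $M$ equals $n-1$ and that the other is smaller. Then, for every
$k$, formula \eqref{eq-naive} holds and $M^{k}$ is partially separated.

Every other pair allowed by \eqref{eq-classical}, except $(n,n)$, is the
pair of indices of a symmetric expression of order $n$ for which
\eqref{eq-naive} fails at $k=2$.
\end{Thm}

A symmetric expression is \emph{limit-point} if both of its indices take the
smallest value that \eqref{eq-classical} allows for its order. The example
of \cite{CE} is a limit-point expression of order two whose square is not
limit-point, and \cite{Read} provides such examples in every even order. The
odd orders contain an exception.

\begin{Thm}
\label{thm-lp}
All powers of a limit-point expression of order three are limit-point. If
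$n=2$ or $n\geq 4$, then for every $\kappa\geq 1$ there is a symmetric
expression $M$ of order $n$ such that $M^{k}$ is limit-point exactly for
$k\leq\kappa$.
\end{Thm}

\part{Restrictions on the deficiency indices}
\label{p-nec}

\section{Construction of the type of $M$}
\label{s-type}

We fix a symmetric expression $M$ of order $n$, and abbreviate
$N_{\pm}=N_{\pm}(M)$ and $d=d_{M}$. After recalling Green's formula, we
attach to $M$ a convex sequence of integers. We then state the key result,
Theorem~\ref{thm-alt}, and deduce Theorem~\ref{thm-nec} from it.

\subsection{Green's formula}
\label{ss-green}

Let $J$ be the $n\times n$ matrix with ones on the antidiagonal and zeros
elsewhere. It is a Hermitian involution, with $\lceil n/2\rceil$ positive
and $\lfloor n/2\rfloor$ negative eigenvalues. The \emph{jet} of a function
$y$ is the column $Y=(y,Dy,\dots,D^{n-1}y)^{T}$. Lagrange's identity reads
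$$
\bar{z}\,My-\overline{Mz}\,y=D\big(Z^{*}J(x)Y\big),
$$
where $Y,Z$ are the jets of $y,z$. The matrix $J(x)$ is Hermitian, equals
$a_{n}(x)$ on the antidiagonal and vanishes below it. Hence it has the
signature of $J$, and we may write $J(x)=C(x)^{*}JC(x)$ with $C(x)$
invertible. Near points where $M=D^{n}$ we have $J(x)=J$, and we take
$C(x)=I$.

Let $\Sol(\zeta)$ be the space of all solutions of $My=\zeta y$. For
$c\in\bbC^{n}$, denote by $y_{\zeta,c}$ the solution with $C(0)Y(0)=c$, and
define the matrix $F_{x}(\zeta)$ by $F_{x}(\zeta)c=C(x)Y(x)$. Define
$G_{x}(\eta,\zeta)$ by
$$
\tilde{c}^{\,*}G_{x}(\eta,\zeta)c=
\int_{0}^{x}\overline{y_{\eta,\tilde{c}}}\;y_{\zeta,c}\,.
$$
Integrating Lagrange's identity gives
\begin{equation}
\label{eq-green}
F_{x}(\eta)^{*}JF_{x}(\zeta)-J=i(\zeta-\bar{\eta})\,G_{x}(\eta,\zeta).
\end{equation}
Since $n\geq 2$, Liouville's formula shows that $\det F_{x}(\zeta)$ does not
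depend on $\zeta$. Taking $\eta=\zeta=0$ in \eqref{eq-green}, we obtain
\begin{equation}
\label{eq-det}
|\det F_{x}(\zeta)|=1\qquad(\zeta\in\bbC).
\end{equation}

The classical lower bounds follow at once. By \eqref{eq-green}, we have
$2c^{*}G_{x}(i,i)c\leq|c|^{2}$ whenever $F_{x}(i)c$ lies in the positive
eigenspace of $J$. These $c$ form a subspace of dimension
$\lceil n/2\rceil$. As $G_{x}(i,i)$ increases with $x$, any limit point of
these subspaces as $x\to\infty$ gives solutions in $L^{2}$. Arguing likewise
at $-i$, we get
\begin{equation}
\label{eq-lower}
N_{+}\geq\lceil n/2\rceil\qquad\text{and}\qquad
N_{-}\geq\lfloor n/2\rfloor .
\end{equation}

\subsection{The excess sequence}
\label{ss-excess}

The two lemmas of this subsection are known in substance
\cite{Zet,Kau,KRZ}. We prove them in the form that we need.

Let $T$ be the closure of $M$ on $C_{c}^{\infty}(0,\infty)$. The space
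$\dom(T^{k})$ is complete for the norm $\sum_{j\leq k}\|T^{j}f\|$. Let
$\mathcal{D}_{k}$ be the closure of $C_{c}^{\infty}(0,\infty)$ in it, and
define the \emph{excess}
$$
e_{k}:=\dim\big(\dom(T^{k})/\mathcal{D}_{k}\big).
$$
Note that $e_{0}=e_{1}=0$.

\begin{Lem}
\label{lem-index}
If $p$ has bidegree $(a,b)$, then $d(p)=aN_{+}+bN_{-}+e_{a+b}$. In
particular, each $e_{k}$ is finite.
\end{Lem}

\begin{proof}
Let $\zeta\notin\bbR$. The operator $T-\bar{\zeta}$ is bounded below, and
its range is the orthogonal complement of $\ker(T^{*}-\zeta)$. This kernel
has dimension $N_{+}$ or $N_{-}$, according to the sign of $\Ima\zeta$.

For each $j\geq 0$, the map
$T-\bar{\zeta}\colon\dom(T^{j+1})\to\dom(T^{j})$ is also bounded below. If
$f\in\dom(T)$ and $g=(T-\bar{\zeta})f$ lies in $\dom(T^{j})$, then
$Tf=g+\bar{\zeta}f$ shows inductively that $f\in\dom(T^{j+1})$. So the range
of this map consists of the elements of $\dom(T^{j})$ that are orthogonal to
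$\ker(T^{*}-\zeta)$. Since $\dom(T^{j})$ is dense in $L^{2}$, the range has
codimension $\dim\ker(T^{*}-\zeta)$.

Put $k=a+b$, and let $\bar{p}$ be $p$ with conjugated coefficients. By
composition, $\bar{p}(T)\colon\dom(T^{k})\to L^{2}$ is bounded below, with
range of codimension $aN_{+}+bN_{-}$. The image of $\mathcal{D}_{k}$ thus
has codimension $aN_{+}+bN_{-}+e_{k}$. That image is the closure of
$\bar{p}(M)C_{c}^{\infty}(0,\infty)$, whose orthogonal complement is $K(p)$.
\end{proof}

We set $\delta_{k}:=e_{k+1}-e_{k}$. If $p$ has degree $k$ and
$\pm\Ima\zeta>0$, the lemma gives
\begin{equation}
\label{eq-incr}
d\big((t-\zeta)p\big)-d(p)=N_{\pm}+\delta_{k}\,.
\end{equation}

\begin{Lem}
\label{lem-convex}
One has $0=\delta_{0}\leq\delta_{1}\leq\delta_{2}\leq\dots$, and
$N_{\pm}+\delta_{k}\leq n$ for all $k$.
\end{Lem}

\begin{proof}
Let $p$ have degree $k$, and let $\zeta\neq\eta$ lie in the upper
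half-plane. The subspaces $K((t-\zeta)p)$ and $K((t-\eta)p)$ of
$K((t-\zeta)(t-\eta)p)$ intersect in $K(p)$. Comparing dimensions and using
\eqref{eq-incr}, we get $\delta_{k}\leq\delta_{k+1}$. For any non-real
$\zeta$, the expression $p(M)$ maps $K((t-\zeta)p)$ into $\Sol(\zeta)$, with
kernel $K(p)$. So the left-hand side of \eqref{eq-incr} is at most $n$.
\end{proof}

\subsection{Weyl's alternative for the increments}
\label{ss-alt}

For $k=0$, the next statement is the last condition in
\eqref{eq-classical}. It is proved in Section~\ref{s-alt}.

\begin{Thm}
\label{thm-alt}
For every $k\geq 0$, one has $N_{+}+\delta_{k}=n$ if and only if
$N_{-}+\delta_{k}=n$.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm-nec}]
By Lemma~\ref{lem-convex}, $\delta_{k}$ is eventually equal to some integer
$m\geq 0$. There are unique integers
$1\leq\kappa_{1}\leq\dots\leq\kappa_{m}$ such that $\delta_{k}$ is the
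number of indices $j$ with $\kappa_{j}\leq k$. Summation gives
\begin{equation}
\label{eq-excess}
e_{k}=mk-\sum_{j=1}^{m}\min(k,\kappa_{j}).
\end{equation}
Put
\begin{equation}
\label{eq-rs}
r:=n-N_{+}-m\qquad\text{and}\qquad s:=n-N_{-}-m .
\end{equation}
These numbers are non-negative by Lemma~\ref{lem-convex}. Condition
{\bf (i)} is \eqref{eq-lower}, and condition {\bf (ii)} is
Theorem~\ref{thm-alt} for large $k$. Formula \eqref{eq-main} is now
Lemma~\ref{lem-index}.

Conversely, by that lemma, \eqref{eq-main} implies \eqref{eq-excess} and
\eqref{eq-rs}. These determine the type.
\end{proof}

\section{Proof of Theorem \ref{thm-alt}}
\label{s-alt}

We first express the equality $N_{\pm}+\delta_{k}=n$ as the boundedness of a
determinant. We then show that this determinant only changes by a constant
factor when the spectral parameter is conjugated.

\smallskip

Fix distinct points $\zeta,\zeta_{1},\dots,\zeta_{k}$ in the upper
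half-plane. Put $p=\prod_{a}(t-\zeta_{a})$ and
$\calK=\bigoplus_{a}\Sol(\zeta_{a})$. For $\eta\in\{\zeta,\bar{\zeta}\}$ and
$x>0$, let $\Gamma_{x}(\eta)$ be the Gram matrix in $L^{2}(0,x)$ of
$\Sol(\eta)\oplus\calK$. It is the block matrix with entries
$G_{x}(\cdot,\cdot)$, indexed by $\eta,\zeta_{1},\dots,\zeta_{k}$. Let
$\Gamma_{x}$ be the Gram matrix of $\calK$ alone (of determinant $1$ if
$k=0$). All these matrices are positive definite.

\begin{Lem}
\label{lem-bounded}
One has $d((t-\eta)p)-d(p)=n$ if and only if
$\det\Gamma_{x}(\eta)/\det\Gamma_{x}$ stays bounded as $x\to\infty$.
\end{Lem}

\begin{proof}
The projection of $K((t-\eta)p)\subseteq\Sol(\eta)\oplus\calK$ to the first
summand has kernel $K(p)$ and image $\Sol(\eta)\cap(L^{2}+\calK)$. So the
first condition means that $\Sol(\eta)\subseteq L^{2}+\calK$.

The quotient of determinants is $\det R_{x}$, where $R_{x}$ is the Schur
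complement of $\Gamma_{x}$ in $\Gamma_{x}(\eta)$. Explicitly,
$$
c^{*}R_{x}c=\min_{v\in\calK}\int_{0}^{x}|y_{\eta,c}-v|^{2}.
$$
The matrices $R_{x}$ are positive definite and increase with $x$. Hence
$\det R_{x}$ is bounded if and only if $R_{x}$ is.

If $\Sol(\eta)\subseteq L^{2}+\calK$, then $R_{x}$ is clearly bounded.
Conversely, suppose that $R_{x}$ is bounded, and fix $c$. The minimizers
$v_{x}$, for $x\geq 1$, are bounded in $L^{2}(0,1)$, hence in the
finite-dimensional space $\calK$. If $v$ is a limit point as $x\to\infty$,
then $y_{\eta,c}-v\in L^{2}$.
\end{proof}

The computation in the next proof is one step of the Schur algorithm for
Pick matrices (compare \cite{Dym}).

\begin{Prop}
\label{prop-flip}
Put $b_{a}=(\zeta_{a}-\zeta)/(\zeta_{a}-\bar{\zeta})$. For every $x>0$,
$$
\det\Gamma_{x}(\zeta)=\prod_{a=1}^{k}|b_{a}|^{2n}\cdot
\det\Gamma_{x}(\bar{\zeta}).
$$
\end{Prop}

\begin{proof}
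We drop $x$ from the notation. Put $\Omega=\diag(J,-J)$, and let $W(\eta)$
be the $2n\times n$ matrix with blocks $F(\eta)$ and $I$. Then the left-hand
side of \eqref{eq-green} is $W(\eta)^{*}\Omega W(\zeta)$. Write
$$
U=W(\zeta),\quad V=W(\bar{\zeta}),\quad W_{a}=W(\zeta_{a}),\quad
A=U^{*}\Omega U,\quad B=V^{*}\Omega V .
$$
By \eqref{eq-green}, we have
$$
A=-2\Ima\zeta\cdot G(\zeta,\zeta),\qquad
B=2\Ima\zeta\cdot G(\bar{\zeta},\bar{\zeta}),\qquad V^{*}\Omega U=0 .
$$

We first compare the corner blocks. The last equality says that
$F(\bar{\zeta})=J(F(\zeta)^{*})^{-1}J$. With $X=F(\zeta)^{*}JF(\zeta)$, we
thus have $A=X-J$ and $B=JX^{-1}J-J=-JX^{-1}A$. Since $|\det X|=1$ by
\eqref{eq-det}, it follows that
\begin{equation}
\label{eq-corner}
\det G(\zeta,\zeta)=\det G(\bar{\zeta},\bar{\zeta}).
\end{equation}

Next we compare the Schur complements $\Sigma$ and $\Sigma'$ of these corner
blocks in $\Gamma(\zeta)$ and $\Gamma(\bar{\zeta})$. As $A$ and $B$ are
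invertible, $\bbC^{2n}$ is the $\Omega$-orthogonal direct sum of the ranges
of $U$ and $V$. Hence
$W_{a}^{*}\Omega W_{a'}=\alpha_{aa'}+\beta_{aa'}$, where
$$
\alpha_{aa'}=W_{a}^{*}\Omega UA^{-1}U^{*}\Omega W_{a'}
\qquad\text{and}\qquad
\beta_{aa'}=W_{a}^{*}\Omega VB^{-1}V^{*}\Omega W_{a'} .
$$
Put $z=\bar{\zeta}_{a}$ and $w=\zeta_{a'}$. From the identity
$$
(\zeta-z)(w-\bar{\zeta})-(\zeta-\bar{\zeta})(w-z)=(\bar{\zeta}-z)(w-\zeta)
$$
we obtain
$$
\Sigma_{aa'}=\frac{\alpha_{aa'}+\beta_{aa'}}{i(w-z)}
-\frac{(\zeta-\bar{\zeta})\,\alpha_{aa'}}{i(\zeta-z)(w-\bar{\zeta})}
=\frac{\bar{b}_{a}b_{a'}\alpha_{aa'}+\beta_{aa'}}{i(w-z)}\,.
$$
Replacing $\zeta$ by $\bar{\zeta}$ exchanges $\alpha$ and $\beta$, and
inverts each $b_{a}$. Therefore
$$
\Sigma'_{aa'}=
\frac{\alpha_{aa'}+(\bar{b}_{a}b_{a'})^{-1}\beta_{aa'}}{i(w-z)}
=\frac{\Sigma_{aa'}}{\bar{b}_{a}b_{a'}}\,.
$$
So $\det\Sigma=\prod_{a}|b_{a}|^{2n}\det\Sigma'$. Together with
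\eqref{eq-corner}, this gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alt}]
The numbers $b_{a}$ are non-zero and independent of $x$. By
Proposition~\ref{prop-flip}, the conditions of Lemma~\ref{lem-bounded} for
$\eta=\zeta$ and for $\eta=\bar{\zeta}$ are equivalent. We conclude by
\eqref{eq-incr}.
\end{proof}

\part{Realization of the types}
\label{p-suff}

\section{Cutting and regluing on a compact interval}
\label{s-glue}

This section has three subsections. The first states an approximation
theorem for transfer matrices, and the other two prove it.

\subsection{Segments and balanced systems}
\label{ss-segments}

A \emph{segment of length $\ell$} is a formally symmetric expression $L$ of
order $n$ on $[0,\ell]$, with smooth coefficients and leading coefficient
$1$, that equals $D^{n}$ near both ends. Its \emph{transfer function} is the
entire matrix function $W(\zeta)$ that sends the jet at $0$ of a solution of
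$Ly=\zeta y$ to its jet at $\ell$.

Placing two segments end to end multiplies their transfer functions. Let
$\calS$ be the closure of the set of all transfer functions of segments, for
locally uniform convergence in $\zeta$. It is a closed semigroup.

Denote the matrix units by $E_{jl}$, and put $N=\sum_{j<n}E_{j,j+1}$ and
$E=E_{n1}$. The \emph{free segment} $D^{n}$ of length $\ell$ has transfer
function $e^{i\ell(N+\zeta E)}$. We write $SU(J)$ for the group of matrices
$g$ with $g^{*}Jg=J$ and $\det g=1$, and $\mathfrak{su}(J)$ for its Lie
algebra.

\begin{Def}
A \emph{balanced system} on an interval is an equation
\begin{equation}
\label{eq-system}
Y'=\big(X(t)+i\zeta JH(t)\big)Y
\end{equation}
with $X$ and $H$ continuous, $X(t)\in\mathfrak{su}(J)$, $H(t)\geq 0$ and
$\tr JH(t)=0$.
\end{Def}

The trace condition is the counterpart of \eqref{eq-det}. Its role for
first-order systems is known from \cite{KRB}.

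\begin{Thm}
\label{thm-approx}
The transfer function of a balanced system on a compact interval is a
locally uniform limit of transfer functions of segments of length at least
$1$.
\end{Thm}

The proof enlarges a closed semigroup step by step, in the manner of
geometric control theory \cite{JK}.

\subsection{Transmission conditions}
\label{ss-transm}

Cut an interval at a point, and reglue the two sides by the condition
$Y(x+)=gY(x-)$. This is a self-adjoint transmission condition for $D^{n}$
when $g^{*}Jg=J$. We show that all such conditions of determinant one can be
smoothed. For $n=2$ this is the approximation of point interactions by
potentials \cite{CS,ENZ}.

\begin{Prop}
\label{prop-const}
The semigroup $\calS$ contains $SU(J)$, viewed as a set of constant
functions.
\end{Prop}

We identify $\bbC^{n}$ with the polynomials of degree less than $n$, through
their jets at $0$. For
$\gamma=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$ in
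$SL_{2}(\bbR)$, put
$$
(\rho(\gamma)P)(x)=(cx+d)^{n-1}P\Big(\frac{ax+b}{cx+d}\Big).
$$
This is a right action. The matrix
$u_{t}=\big(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\big)$ acts by
$e^{itN}$. For $\lambda>0$, the diagonal matrix
$\Delta_{\lambda}=\rho(\diag(\lambda^{-1/2},\lambda^{1/2}))$ satisfies
\begin{equation}
\label{eq-dil}
\Delta_{\lambda}N\Delta_{\lambda}^{-1}=\lambda N\qquad\text{and}\qquad
\Delta_{\lambda}E\Delta_{\lambda}^{-1}=\lambda^{1-n}E .
\end{equation}

\begin{Lem}
\label{lem-sl2}
One has $\rho(SL_{2}(\bbR))\subseteq\calS$.
\end{Lem}

\begin{proof}
Suppose first that $b=0$ and $d>0$. For small $\varepsilon>0$, choose a
smooth function $\psi$ on $[0,\varepsilon]$ such that $\psi'=1$ near $0$ and
$\psi'(x)=(c(x-\varepsilon)+d)^{-2}$ near $\varepsilon$. We can do so with
$\psi'$ between two positive constants that do not depend on $\varepsilon$.
Consider
$$
L=(\psi')^{(n+1)/2}\,\big((\psi')^{-1}D\big)^{n}\,(\psi')^{(n-1)/2}.
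$$
This expression is formally symmetric and has leading coefficient $1$. The
substitution $y=(\psi')^{-(n-1)/2}\,v\circ\psi$ turns $Ly=\zeta y$ into
\begin{equation}
\label{eq-v}
D^{n}v=\zeta\,(\psi'\circ\psi^{-1})^{-n}v .
\end{equation}

Near both ends $\psi$ is a M\"obius map. There, the solutions of $Ly=0$ are
the polynomials of degree less than $n$, so that $L=D^{n}$ (this is Bol's
identity \cite{Bol}). Thus $L$ is a segment.

The jet of $y$ at $0$ is the jet of $v$ at $\psi(0)$. Near the other end,
$$
y(\varepsilon+x)=(cx+d)^{n-1}\,v\Big(\psi(\varepsilon)+\frac{ax}{cx+d}\Big),
$$
so the jet of $y$ at $\varepsilon$ is $\rho(\gamma)$ applied to the jet of
$v$ at $\psi(\varepsilon)$. Equation \eqref{eq-v} has bounded coefficients
and lives on an interval of length $O(\varepsilon)$. Hence the transfer
function of $L$ tends to $\rho(\gamma)$ as $\varepsilon\to 0$, and
$\rho(\gamma)\in\calS$.

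In particular $\Delta_{\lambda}^{\pm 1}\in\calS$. Let $t>0$. Conjugating the
free segment of length $t/\lambda$ by $\Delta_{\lambda}$, we see from
\eqref{eq-dil} that $e^{it(N+\lambda^{-n}\zeta E)}\in\calS$. Letting
$\lambda\to\infty$ gives $\rho(u_{t})\in\calS$.

Finally, put
$l=\big(\begin{smallmatrix}1&0\\-1/t&1\end{smallmatrix}\big)$. The matrix
$u_{t}l$ has trace $1$, hence order $6$. So $u_{-t}=l(u_{t}l)^{5}$, and
$\rho(u_{-t})\in\calS$. As the upper and lower unipotent matrices generate
$SL_{2}(\bbR)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-const}]
The constant matrices $g$ with $g,g^{-1}\in\calS$ form a closed group. It is
contained in $U(J)$, by \eqref{eq-green} at $\zeta=\eta=0$. Let $\frg$ be
its Lie algebra and $\frg_{\bbC}=\frg+i\frg$. Since $\mathfrak{u}(J)$ is a
real form of $\mathfrak{gl}_{n}(\bbC)$, we have
$\frg=\frg_{\bbC}\cap\mathfrak{u}(J)$. \emph{The group $SU(J)$ being
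connected}, it suffices to show that
$\frg_{\bbC}\supseteq\mathfrak{sl}_{n}(\bbC)$. For $n=2$ this follows from
Lemma~\ref{lem-sl2}, so assume $n\geq 3$.

Let $f$ and $q$ be real functions in $C_{c}^{\infty}(0,\varepsilon)$, and
consider the segment $D^{n}+Df+fD+q$. Replace the last entry of the jet by
$D^{n-1}y+fy$, which changes nothing at the ends. The eigenvalue equation
becomes
$$
Y'=i\big(N+\zeta E-qE-f(E_{n-1,1}+E_{n2})\big)Y .
$$
Take one of $f,q$ equal to zero and the other of constant sign, with a fixed
real integral, and let $\varepsilon\to 0$. This shows that $iE$ and
$i(E_{n-1,1}+E_{n2})$ belong to $\frg$. Moreover $iN\in\frg$ by
Lemma~\ref{lem-sl2}, and $[N,E]=E_{n-1,1}-E_{n2}$. Hence $E_{n1}$ and
$E_{n2}$ lie in $\frg_{\bbC}$.

The algebra $\frg_{\bbC}$ is stable under $Z\mapsto JZ^{*}J$. It is also
stable under conjugation by the antidiagonal matrix
$\rho\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$. Composing
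these two maps, we see that $E_{jl}\in\frg_{\bbC}$ implies
$E_{lj}\in\frg_{\bbC}$. In particular, $\frg_{\bbC}$ contains
$h=[E_{1n},E_{n1}]=E_{11}-E_{nn}$. For $2\leq j\leq n-2$, one has
$$
[E_{nj},N]=E_{n,j+1}-E_{n-1,j}\qquad\text{and}\qquad
\big[h,[E_{nj},N]\big]=-E_{n,j+1}.
$$
By induction, $\frg_{\bbC}$ contains $E_{nj}$, and hence $E_{jn}$, for all
$j<n$. These matrices generate $\mathfrak{sl}_{n}(\bbC)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-approx}}

Let $\calS_{1}\subseteq\calS$ be the closure of the set of transfer
functions of segments of length at least $1$. We claim that
$\calS_{1}=\calS$. Note that $\calS\calS_{1}$ and $\calS_{1}\calS$ are
contained in $\calS_{1}$. For each $j\geq 1$, the function
$$
\big(e^{-iN/j}\,e^{i(N+\zeta E)/j}\big)^{j}
$$
lies in $\calS_{1}$, because it is a product of elements of $\calS$ and of
$j$ free segments of length $1/j$. By the Lie product formula,
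$e^{i\zeta E}\in\calS_{1}$. Conjugating by $\Delta_{\lambda}$ and letting
$\lambda\to\infty$, we get $I\in\calS_{1}$, which proves the claim.

Let $v_{0}$ be the first basis vector of $\bbC^{n}$. Then
$E=Jv_{0}v_{0}^{*}$ and $v_{0}^{*}Jv_{0}=0$. For $g\in U(J)$, we have
$g^{-1}Eg=Jvv^{*}$ with $v=g^{*}v_{0}$. By Witt's theorem, every non-zero
$v$ with $v^{*}Jv=0$ arises in this way. Multiplying $g$ by a scalar of
modulus one does not change $vv^{*}$, so we may take $g\in SU(J)$.
Proposition~\ref{prop-const} now gives
$$
e^{i\zeta Jvv^{*}}\in\calS\qquad\text{whenever }v^{*}Jv=0 .
$$

Next, let $H\geq 0$ satisfy $\tr JH=0$. The Hermitian matrix
$H^{1/2}JH^{1/2}$ has trace zero. So it has zero diagonal in some
orthonormal basis $(w_{j})$, for instance in the discrete Fourier transform
of an orthonormal eigenbasis. The vectors $v_{j}=H^{1/2}w_{j}$ satisfy
$v_{j}^{*}Jv_{j}=0$ and $\sum_{j}v_{j}v_{j}^{*}=H$. By the Lie product
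formula again, $e^{i\zeta JH}\in\calS$.

The transfer function of \eqref{eq-system} is the locally uniform limit of
ordered products of factors
$e^{\varepsilon X(t)}e^{i\varepsilon\zeta JH(t)}$, over finer and finer
subdivisions. Each factor lies in $\calS$, so the limit lies in
$\calS=\calS_{1}$. \qed

\section{Proof of Theorem \ref{thm-suff}}
\label{s-real}

In the first subsection we pass from balanced systems on the half-line to
scalar expressions. In the second, we build a balanced system for each type.

\subsection{From systems to scalar expressions}

Call a tuple $\boldsymbol{\zeta}=(\zeta_{1},\dots,\zeta_{k})$
\emph{generic} if the $2k$ numbers $\zeta_{a},\bar{\zeta}_{a}$ are pairwise
distinct. Given a system $\Theta$ of the form \eqref{eq-system} on
$[0,\infty)$, let $d_{\Theta}(\boldsymbol{\zeta})$ be the dimension of the
space of tuples $(Y_{1},\dots,Y_{k})$, with $Y_{a}$ a solution for the
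parameter $\zeta_{a}$, such that
$$
\int_{0}^{\infty}\big|H^{1/2}(Y_{1}+\dots+Y_{k})\big|^{2}\,dt<\infty .
$$
The individual terms need not be square-integrable. The point of the next
proposition is that cancellations between them survive the approximation.

\begin{Prop}
\label{prop-transfer}
For every balanced system $\Theta$ on $[0,\infty)$, there is a symmetric
expression $M$ of order $n$, with $a_{n}=1$, such that
$$
d_{M}\Big(\prod_{a}(t-\zeta_{a})\Big)=d_{\Theta}(\boldsymbol{\zeta})
$$
for all generic tuples $\boldsymbol{\zeta}$.
\end{Prop}

\begin{proof}
Let $A_{j}(\zeta)$ be the transfer function of $\Theta$ over $[j,j+1]$, and
put $\Phi_{j}=A_{j-1}\cdots A_{0}$. Choose an increasing sequence
$\mu_{j}\geq 1$ such that $\mu_{j}$ bounds $\|\Phi_{j}(\zeta)\|$ and
$\|\Phi_{j+1}(\zeta)^{-1}\|$ for $|\zeta|\leq j$. By
Theorem~\ref{thm-approx}, there are segments of length at least $1$ whose
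transfer functions $B_{j}$ satisfy
$$
\|B_{j}(\zeta)-A_{j}(\zeta)\|\leq 2^{-j}\mu_{j}^{-4}\qquad(|\zeta|\leq j).
$$
Placed end to end, these segments define a symmetric expression $M$ on
$[0,\infty)$ with $a_{n}=1$. Let $x_{j}\to\infty$ be the junction points.
Then $\Psi_{j}:=F_{x_{j}}=B_{j-1}\cdots B_{0}$.

Fix $\zeta$, and put $Q_{j}=\Phi_{j}^{-1}\Psi_{j}$. These matrices are
invertible, and
$$
Q_{j+1}=\big(I+\Phi_{j+1}^{-1}(B_{j}-A_{j})\Phi_{j}\big)Q_{j}.
$$
For $j\geq|\zeta|$, the first factor differs from $I$ by at most
$2^{-j}\mu_{j}^{-2}$. Hence $Q_{j}(\zeta)$ converges to an invertible matrix
$Q(\zeta)$, and $Q_{j}-Q=O(2^{-j}\mu_{j}^{-2})$. Consequently, for all
$\eta$ and $\zeta$,
\begin{equation}
\label{eq-close}
\Psi_{j}(\eta)^{*}J\Psi_{j}(\zeta)
-\big(\Phi_{j}(\eta)Q(\eta)\big)^{*}J\,\Phi_{j}(\zeta)Q(\zeta)=O(2^{-j}).
\end{equation}

Now let $\boldsymbol{\zeta}$ be generic and $c_{1},\dots,c_{k}\in\bbC^{n}$.
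Put $y=\sum_{a}y_{\zeta_{a},c_{a}}$. Let $Y_{a}$ be the solution of $\Theta$
for the parameter $\zeta_{a}$ with $Y_{a}(0)=Q(\zeta_{a})c_{a}$. The system
has its own Green's formula, namely
$$
(Y_{a}^{*}JY_{a'})'=i(\zeta_{a'}-\bar{\zeta}_{a})\,Y_{a}^{*}HY_{a'} ,
$$
and none of the factors $\zeta_{a'}-\bar{\zeta}_{a}$ vanishes. Combining it
with \eqref{eq-green} and \eqref{eq-close}, we find that
$$
\int_{0}^{x_{j}}|y|^{2}\,dx-
\int_{0}^{j}\big|H^{1/2}(Y_{1}+\dots+Y_{k})\big|^{2}\,dt
$$
is bounded in $j$. So one of the two integrals stays finite if and only if
the other does. As the matrices $Q(\zeta_{a})$ are invertible, the two
dimensions agree.
\end{proof}

\subsection{The model systems}

We allow systems \eqref{eq-system} of any size, with any Hermitian
involution in place of $J$, and temporarily drop the condition
$\tr JH=0$. The number $d_{\Theta}(\boldsymbol{\zeta})$ and the function
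$\tr JH$ are both additive under direct sums. We need three kinds of
summands. Below, $\boldsymbol{\zeta}$ is generic, with $a$ entries in the
upper and $b$ entries in the lower half-plane, and $k=a+b$.

\begin{Ex}[Trivial blocks]
Take size one, $J=\pm 1$ and $X=H=0$. Then
$d_{\Theta}(\boldsymbol{\zeta})=k$.
\end{Ex}

\begin{Ex}[Transport blocks]
Take size one, $J=\pm 1$, $X=0$ and $H=h>0$ constant. The solutions are the
multiples of $e^{\pm i\zeta ht}$. A combination of distinct exponentials is
square-integrable if and only if each of its terms is. Hence
$d_{\Theta}(\boldsymbol{\zeta})$ equals $k-b$ for $J=1$, and $k-a$ for
$J=-1$. Here $\tr JH=\pm h$.
\end{Ex}

\begin{Ex}[Bessel blocks]
Power-type singularities of the following kind go back to \cite{CE}. For an
integer $\kappa\geq 1$, consider
$$
-y''+qy=\zeta y\quad\text{on }[0,1),\qquad
q=\frac{2\kappa(2\kappa-1)}{(1-x)^{2}} .
$$
With $x=1-e^{-t}$, the jet $Y=(y,Dy)^{T}$ solves a balanced system of size
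two, in which $X=ie^{-t}(E_{12}-qE_{21})$ and $H=e^{-t}E_{11}$. Moreover,
$\int|H^{1/2}Y|^{2}dt=\int|y|^{2}dx$.

Put $\xi=1-x$. For each $\zeta$ there is a solution of size $\xi^{2\kappa}$,
which is square-integrable. A second solution is
$$
\theta_{\zeta}=\sum_{l\geq 0}\gamma_{l}\,\zeta^{l}\xi^{1-2\kappa+2l},
\qquad\gamma_{0}=1,\qquad 2l(2l+1-4\kappa)\gamma_{l}=-\gamma_{l-1}.
$$
All $\gamma_{l}$ are well defined and non-zero. The exponent $1-2\kappa+2l$
is at most $-1$ for $l<\kappa$, and positive for $l\geq\kappa$. So
$\sum_{j}c_{j}\theta_{\zeta_{j}}$ is square-integrable if and only if
$\sum_{j}c_{j}\zeta_{j}^{\,l}=0$ for $0\leq l<\kappa$. This Vandermonde
system has rank $\min(k,\kappa)$, whence
$$
d_{\Theta}(\boldsymbol{\zeta})=2k-\min(k,\kappa).
$$
\end{Ex}

\begin{proof}[Proof of Theorem~\ref{thm-suff}]
Given a type $(r,s;\kappa_{1},\dots,\kappa_{m})$ of order $n$, let $\Theta$
be the direct sum of
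\begin{itemize}
\item[(1)] $s$ transport blocks with $J=1$ and $h=r$;
\item[(2)] $r$ transport blocks with $J=-1$ and $h=s$;
\item[(3)] the Bessel blocks with parameters $\kappa_{1},\dots,\kappa_{m}$;
\item[(4)] $\lceil n/2\rceil-s-m$ trivial blocks with $J=1$, and
$\lfloor n/2\rfloor-r-m$ trivial blocks with $J=-1$.
\end{itemize}
By condition {\bf (ii)}, we have $h>0$ in every transport block that occurs.
By condition {\bf (i)}, the numbers in (4) are non-negative.

The involution of $\Theta$ has $\lceil n/2\rceil$ positive and
$\lfloor n/2\rfloor$ negative eigenvalues. After a unitary change of basis,
it is the matrix $J$ of Subsection~\ref{ss-green}. Since
$\tr JH=sr-rs=0$, the system is balanced. Adding up the contributions of the
blocks gives
$$
d_{\Theta}(\boldsymbol{\zeta})=nk-ra-sb-\sum_{j=1}^{m}\min(k,\kappa_{j}).
$$
The expression $M$ provided by Proposition~\ref{prop-transfer} therefore
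satisfies \eqref{eq-main} for polynomials whose zeros form a generic tuple.
By Lemma~\ref{lem-index}, $d_{M}(p)$ depends only on the bidegree of $p$. So
\eqref{eq-main} holds for all $p$.
\end{proof}

\part{Application to limit-point expressions}
\label{p-appl}

\section{Proof of Theorems \ref{thm-sep} and \ref{thm-lp}}
\label{s-proofs-appl}

By Lemma~\ref{lem-index}, formula \eqref{eq-naive} holds if and only if
$e_{k}=0$. By \eqref{eq-excess}, this happens if and only if $m=0$ or
$k\leq\kappa_{1}$. Both theorems thus come down to deciding when a type with
$m>0$ is compatible with given values of $N_{\pm}(M)$.

\begin{proof}[Proof of Theorem~\ref{thm-sep}]
By \eqref{eq-rs}, one of the numbers $r+m$ and $s+m$ equals $1$, and the
other is larger. If $m$ were positive, exactly one of $r$ and $s$ would
vanish, against condition {\bf (ii)}. So $m=0$, and \eqref{eq-naive} holds
for all $k$.

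Let $p=t^{k}-i=\prod_{j}(t-\zeta_{j})$. Since $e_{k}=0$,
Lemma~\ref{lem-index} shows that $K(p)=\bigoplus_{j}K(t-\zeta_{j})$. This
space is contained in $\dom((T^{*})^{k})$. Suppose that $y$ and $M^{k}y$ lie
in $L^{2}$. Each operator $T^{*}-\zeta_{j}$ is surjective, so there is
$v\in\dom((T^{*})^{k})$ with $p(M)v=p(M)y$. Then $y-v\in K(p)$, and hence
$y\in\dom((T^{*})^{k})$. This is partial separation.

For any other pair $(N_{+},N_{-})\neq(n,n)$ allowed by
\eqref{eq-classical}, the numbers $n-1-N_{+}$ and $n-1-N_{-}$ are both zero
or both positive. So $(n-1-N_{+},\,n-1-N_{-};\,1)$ is a type of order $n$.
An expression of this type exists by Theorem~\ref{thm-suff}. It has the
prescribed indices, and $e_{2}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lp}]
If $M$ is limit-point of order $n$, Lemma~\ref{lem-index} gives
$$
N_{+}(M^{k})=\lceil nk/2\rceil+e_{k}\qquad\text{and}\qquad
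N_{-}(M^{k})=\lfloor nk/2\rfloor+e_{k}.
$$
So $M^{k}$ is limit-point if and only if $e_{k}=0$. For $n=3$ the indices of
$M$ are $(2,1)$, and Theorem~\ref{thm-sep} applies. For $n=2$ or $n\geq 4$,
the list $(\lfloor n/2\rfloor-1,\,\lceil n/2\rceil-1;\,\kappa)$ is a type of
order $n$. An expression of this type is limit-point and has
$e_{k}=\max(k-\kappa,0)$.
\end{proof}

\begin{Rems}
\mbox{}
\begin{itemize}
\item[(1)] In order three, the complete list of sequences
$(N_{+}(M^{k}),N_{-}(M^{k}))$ is
$$
(3k,3k),\qquad(2k,2k),\qquad(\lceil 3k/2\rceil,\lfloor 3k/2\rfloor),
$$
together with $N_{\pm}(M^{k})=3k-\min(k,\kappa)$ for each $\kappa\geq 1$.

\item[(2)] Unequal indices and a failure of \eqref{eq-naive} first occur
together in order five, for the types $(1,2;\kappa)$.

\item[(3)] The coefficients produced by Theorem~\ref{thm-suff} come from a
limiting procedure that gives no control on their size. We do not determine
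which types occur under growth restrictions, for example with polynomial
coefficients.
\end{itemize}
\end{Rems}

\end{document}
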